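# POWHEG matching without veto-scheme dependence, with application to dijet events

Claude

*Autonomous unpublished manuscript*

## Abstract

POWHEG events are usually passed to a parton shower through a veto on hard emissions. Dijet predictions are known to depend strongly on how this veto is defined. Existing methods that keep the logarithmic accuracy of a modern shower need an NLO generator whose variables are aligned with those of that shower.

We first treat the PYTHIA 8 veto options analytically. Two of them are not NLO accurate, with errors of relative order $\alpha_S$ and $\alpha_S^{3/2}$. The four settings previously found to be compatible with data all leave a hole in the soft phase space.

We then replace the veto by a reordering of the first emission, which acts on ordinary POWHEG events and leaves their weights unchanged. We derive its output distribution exactly and show that it is NLO accurate. If the shower's first emission has the correct soft and collinear limits, the matched sample equals the unmatched shower times a Born-dependent constant, plus an infrared-finite sample of hard events. The shower's resummation is then kept to every logarithmic order, even when the two generators differ in ordering variable, recoil and running coupling. For dijets this holds at leading colour.

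## Introduction

The appeal of the POWHEG method [1,2] is that one NLO sample can be showered by many programs. POWHEG generates the emission of largest hardness $h$, while the shower evolves in its own variable $t$. PYTHIA 8 reconciles the two by proposing emissions over all of phase space and vetoing those judged harder than the POWHEG one [4].

Buckley and Bakshi Gupta [5] compared the variants of this veto with LHC jet data, using the dijet generator of Ref. [3]. Some variants overshot the jet cross-section by factors of 50–300. Four others were viable, with no clear winner. They regarded all these choices as allowed at the formal accuracy of the method, and proposed using some of them to estimate an uncertainty. Nason and Oleari had reached a similar view of the veto scale [6]. The ambiguity persists: a recent study of dijet photoproduction finds a 10% effect from one of the switches [7].

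The problem is sharper for logarithmically accurate showers. Hamilton et al. [8] showed that an infrared mismatch between the two generators spoils next-to-next-to-double-logarithmic (NNDL) accuracy and creates spurious super-leading logarithms. They restored NNDL accuracy for two-body decays, using a veto and a POWHEG variant built to share the shower's soft ordering. They thereby gave up the use of one sample with any shower, and they left aside Born states with more coloured legs.

Later work has also relied on alignment. Ref. [9] treats processes with two coloured legs by generating the hardest emission in the shower's own variables. Ref. [10] states as a principle that a generator taking full responsibility for an emission must reproduce the shower exactly in the infrared. Caletti et al. [11] show that the standard maps, ordering and colour assignments used by POWHEG-BOX can violate next-to-leading-logarithmic (NLL) accuracy, and they construct new subtraction schemes as a basis for future matching.

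In this paper we show that the NLO generator need not be aligned with the shower, provided the shower may sometimes discard the POWHEG emission. Section 1 determines what goes wrong in the veto schemes of Ref. [5]. Section 2 gives the new procedure and establishes its accuracy. Section 3 treats the coupling and the colour flows of dijet events. All results are analytic.

Several ingredients are borrowed. Evolving from the underlying Born state down to the POWHEG emission is the first step of Nason's truncated shower [1]. Trial emissions and randomly chosen histories are used as in CKKW-L merging [12]. Rejecting where one rate is too large and adding where it is too small is the idea behind Ref. [13]. The new step is that a successful trial *replaces* the POWHEG emission and ends all vetoing, whereas a truncated shower keeps both emissions and continues to veto.

## 1 Accuracy of the PYTHIA 8 veto schemes

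Three flags define the veto [4,5]:

- `pTdef` selects a distance between partons.
- `pThard` fixes the threshold. It is the smallest distance involving the POWHEG emission (value 1), or the smallest involving any outgoing parton (value 2).
- `pTemt` fixes the hardness of a proposed emission. It is the distance to the radiator (0), the smallest distance to any parton (1), or the smallest distance in the whole event (2).

A proposal is vetoed if its hardness exceeds the threshold. For `pTdef`$=1$ the distance to the beams is $p_T$, and the distance between outgoing partons is

$$
d_{ij}=\frac{E_iE_j}{E_i+E_j}\,|\mathbf n_i-\mathbf n_j| , \tag{1}
$$

with energies and unit directions taken in the partonic rest frame.

### 1.1 Methodology

Throughout the paper all Born invariants are of one order $Q$, and orders in $\alpha_S=\alpha_S(Q)$ are counted relative to the Born cross-section. NLO accuracy therefore allows errors of order $\alpha_S^2$. We ignore hadronisation and multiple interactions. Statements of perturbative accuracy neglect powers of the infrared cutoffs.

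A soft gluon of energy $E$ and direction $\mathbf n$ is emitted at the rate

$$
d\rho=\frac{\alpha_S}{4\pi^2}\frac{dE}{E}\,d\Omega\,W(\mathbf n),\qquad
W=-\sum_{i\ne j}\frac{\langle \mathbf T_i\cdot\mathbf T_j\rangle\,(1-\mathbf n_i\cdot\mathbf n_j)}{(1-\mathbf n\cdot\mathbf n_i)(1-\mathbf n\cdot\mathbf n_j)} .
$$

Legs 1 and 2 are incoming and legs 3 and 4 outgoing. Let $C_T=C_1+\dots+C_4$ be the sum of their Casimirs, and let $L=\ln(Q/E)$.

At wide angle the POWHEG Sudakov factor is $\exp[-\alpha_SC_TL^2/\pi+O(\alpha_SL,\alpha_S^2L^3)]$. The integral over $L$ is Gaussian and is dominated by $L\sim\alpha_S^{-1/2}$. The probability that the POWHEG emission points in a given wide-angle direction is thus

$$
\frac{d\,\mathrm{Prob}}{d\Omega}=\frac{\sqrt{\alpha_S}}{8\pi\sqrt{C_T}}\,W(\mathbf n)+O(\alpha_S). \tag{2}
$$

Half-integer powers of this origin are familiar from MiNLO [14].

### 1.2 Dependence on `pTemt`

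Take `pTdef`$=1$ and either value of `pThard`. A soft POWHEG gluon sets the threshold $E\,g(\mathbf n)$, where

$$
g(\mathbf n)=\min\{\sin\theta,\ |\mathbf n-\mathbf n_3|,\ |\mathbf n-\mathbf n_4|\}.
$$

Let the shower propose a hard emission $x$ in a direction $\mathbf n'$ away from the Born legs. POWHEG has already covered this region, so $x$ ought to be vetoed.

For `pTemt`$=1$, the smallest distance of $x$ is the one to the soft gluon. By Eq. (1) this is $E|\mathbf n-\mathbf n'|$, up to relative corrections of order $E/Q$. The proposal is therefore accepted whenever $|\mathbf n-\mathbf n'|<g(\mathbf n)$. Both energies have dropped out of this condition.

The allowed directions $\mathbf n$ include a neighbourhood of $\mathbf n'$. They also stay away from the Born legs, because $g\le|\mathbf n-\mathbf n_i|$ implies $|\mathbf n-\mathbf n_i|>|\mathbf n'-\mathbf n_i|/2$. Equation (2) then gives an excess three-jet cross-section

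$$
\frac{d\sigma_{\rm excess}}{dx}=\frac{\sqrt{\alpha_S}}{8\pi\sqrt{C_T}}\int d\Omega\;W(\mathbf n)\,S(x|\mathbf n)\,\Theta\big(|\mathbf n-\mathbf n'|<g(\mathbf n)\big)+O(\alpha_S^2). \tag{3}
$$

Here $S(x|\mathbf n)$ is the limit as $E\to0$ of the cross-section for proposing $x$. It is of order $\alpha_S$. It does not vanish, since the initial-state shower starts at the kinematic limit and its rate is set by the incoming partons.

Events with a hard POWHEG emission already supply the correct three-jet rate up to $O(\alpha_S^2)$, so nothing cancels the positive term (3). In an expansion at fixed cutoff it appears as an $\alpha_S^2$ coefficient that diverges when the cutoff is removed.

For `pTemt`$=2$, the threshold is itself one of the distances being minimised. Any branching that leaves this distance unchanged is accepted, however hard it is. Such branchings are common. With probability tending to $(C_1+C_2)/C_T$, the POWHEG gluon is closest to a beam and the threshold is its $p_T$. A final-state dipole that does not contain this gluon then radiates with no veto at all. Every outgoing Born gluon belongs to such a dipole, since only one of its two colour partners can be the POWHEG gluon.

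**Result 1.** *These settings are not NLO accurate. The error is of order $\alpha_S^{3/2}$ for* `pTemt`$=1$ *and of order $\alpha_S$ for* `pTemt`$=2$.

They are thus excluded without reference to data. The same leak lets low-$p_T$ scatterings acquire much harder jets. This is a plausible cause of the large factors seen in Ref. [5], but we have not derived their size.

### 1.3 Dependence on `pThard` and `pTdef`

Now set `pTemt`$=0$ and let the other two flags each be 1 or 2. These are the four viable settings of Ref. [5]. Consider two soft gluons radiated independently by the Born legs, and grant the shower the exact soft emission rate.

A proposed gluon has hardness $Ef$, where $f$ depends on its direction and on the leg that radiated it. A POWHEG gluon sets the threshold $Eg$, where $g$ is the minimum of $f$ over the possible attributions. Hence $g\le f$. Either gluon may come from POWHEG, so the pair is generated at the correct rate multiplied by

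$$
\Theta(E_2f_2<E_1g_1)+\Theta(E_1f_1<E_2g_2).
$$

This factor should be one, but it vanishes for $g_1/f_2<E_2/E_1<f_1/g_2$.

**Result 2.** *In the independent-emission limit, all four settings leave a hole of width $\ln(f_1/g_1)+\ln(f_2/g_2)$ in $\ln(E_2/E_1)$.*

The hole is open whenever the shower attributes a gluon to a leg other than the nearest one. It does not shrink as the gluons soften, so it is an infrared mismatch of the type analysed in Refs. [8,10].

The two `pThard` values coincide in this limit, because the smallest distance always involves the soft gluon. By contrast, changing `pTdef` from 1 to 2 changes the initial-state $f$ from $\sin\theta$ to $2\sin(\theta/2)$. This is consistent with the finding of Ref. [5] that predictions group by `pTdef`.

## 2 Matching by reordering

### 2.1 Methodology

A one-emission state $x$ consists of momenta and flavours together with two labels. The first is a POWHEG singular region, which fixes an underlying Born state $b_H(x)$ and a hardness $h_x$. The second is a shower history, which fixes a Born state $b_S(x)$ and an evolution scale $t_x$. We rescale $h$ and $t$ to lie in $(0,1]$.

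Each generator supplies its own label, and we draw the other at random. Regions are drawn with POWHEG's partition functions. Histories are drawn in proportion to their shower weights, with couplings and PDFs at the scale $Q$.

Let $R(x)$ and $S(x)$ be the resulting POWHEG and shower cross-sections, without Sudakov factors. Write

$$
R=A_HR^0,\qquad S=A_SS^0 .
$$

In $R^0$ and $S^0$ all couplings and PDFs are taken at $Q$. The known factors $A_H,A_S\ge0$ restore each program's own choices, and vanish below its cutoff. If the shower cannot reach a state, we set $b_S=b_H$, $t=h$ and $A_S=A_H$.

Because of the random labelling, $R^0/S^0$ does not depend on the labels. It is the ratio of the real matrix element to the shower's approximation summed over histories. The two programs may therefore partition soft radiation and gluon splittings differently.

With $B$ the Born cross-section, define emission rates by

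$$
R\,dx=B\,db\,d\rho_b\quad(b=b_H),\qquad S\,dx=B\,db\,dP_b\quad(b=b_S).
$$

Expressions such as $\rho_b(h>u)$ denote integrated rates. They are finite because of the cutoffs, and we take the distributions of $h$ and $t$ to be continuous.

POWHEG produces $b$ with the NLO weight $\bar B=KB$, where $K=1+O(\alpha_S)$ is positive. It then produces an emission $y$ with probability $d\rho_b(y)\,e^{-\rho_b(h>h_y)}$. If there is no emission we set $h_y=0$. Separately generated non-singular remnant events are showered as usual and play no part below.

The unmatched shower produces its first emission with probability $dP_b(x)\,\Delta_b(t_x)$, where $\Delta_b(v)=e^{-P_b(t>v)}$. Its later evolution may be any unitary process determined by the state $x$.

Define the two probabilities

$$
a=\min(1,A_S/A_H),\qquad c=\min(1,A_H/A_S). \tag{4}
$$

Each POWHEG event is then treated as follows.

1. Recover $b$ by inverting the POWHEG map of the event's region. Draw a shower history for $y$.
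2. With probability $a(y)$ set $t_*=t_y$. Otherwise, or if there is no emission, set $t_*=0$.
3. Start the shower from the Born state $b$ at its normal starting scale. For each proposal $x$, draw a region and compute $h_x$. If $h_x>h_y$, veto $x$ with probability $c(x)$ and continue downwards in $t$.
4. If a proposal survives above $t_*$, take it as the first emission and discard $y$. If none does, take $y$ as the first emission, as though the shower had generated it. If none does and $t_*=0$, the event has no emission.
5. Continue the unmodified shower from the first emission, with no veto.

### 2.2 Distribution of the first emission

At fixed $b$, define

$$
G(u,v)=\int_{h>u}d\rho_b\,[1-a\,\Theta(t>v)],\qquad
D(u,v)=\int_{h>u,\;t>v}(a\,d\rho_b-c\,dP_b). \tag{5}
$$

Given $h_y=u$, the surviving proposals form a Poisson process [15] of rate $[1-c\,\Theta(h>u)]\,dP_b$. Multiply the probability that none has $t>v$ by the POWHEG Sudakov factor. The product is

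$$
N(u,v)=\exp\Big[-\rho_b(h>u)-P_b(t>v)+\int_{h>u,\,t>v}c\,dP_b\Big]
=\Delta(v)\,e^{-G(u,v)-D(u,v)} , \tag{6}
$$

and $N\le1$.

We also need an auxiliary random variable. Draw a Poisson set of points of rate $d\rho_b$, and mark each with probability $a$. Delete the marked points that have $t>v$. Let $U_v$ be the largest remaining $h$, or zero if no point remains. Then $\mathrm{Prob}(U_v\le u)=e^{-G(u,v)}$, so for any function $F$,

$$
\langle F(U_v)\rangle=e^{-G(0,v)}F(0)+\int d\rho_b(y)\,[1-a(y)\Theta(t_y>v)]\,e^{-G(h_y,v)}F(h_y). \tag{7}
$$

A state $x$ with variables $(h,t)$ can become the first emission in two ways.

In the first, $x$ is the POWHEG emission, it passes step 2, and no proposal precedes it. This has cross-section $KN(h,t)\,aR$, with $K$ and $N$ evaluated at $b_H(x)$.

In the second, $x$ is a proposal from $b_S(x)$. It must survive the veto, which has probability $1-c\,\Theta(h_y<h)$. It must not be preceded by $y$, which has probability $1-a(y)\Theta(t_y>t)$. The remaining factor is $N(h_y,t)$. By Eq. (6), the integral over $y$ together with the no-emission term has exactly the form (7).

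**Result 3.** *The first emission has the cross-section*

$$
\sigma(x)=K_HN_H(h,t)\,aR+K\Delta(t)\,S\,\Big\langle\big[1-c\,\Theta(U_t<h)\big]\,e^{-D(U_t,t)}\Big\rangle , \tag{8}
$$

*where $K_H$ and $N_H$ are evaluated at $b_H$ and the other functions at $b_S$. Events with no emission have the cross-section $\bar B\,\Delta(0)\,C_b$, where*

$$
C_b=\big\langle e^{-D(U_0,0)}\big\rangle .
$$

The last statement is the same calculation at $v=0$. No approximation has been made.

Suppose for a moment that the maps coincide and that $R^0=S^0$. Then $aR=cS$ and $D=0$, so $N(h,t)=\Delta(t)\langle\Theta(U_t<h)\rangle$. Equation (8) collapses to $\sigma=K\Delta(t)S$. This is the unmatched shower, for any definition of $h$.

The double-logarithmic limit gives an explicit check. Take a rate $\lambda\,d\ell\,d\eta$ on $0<\eta<\ell$, with $h=e^{-\ell}$ and the PanScales ordering $t=e^{-\ell-\beta\eta}$ [16]. The relevant areas give

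$$
-\ln N=\frac\lambda2(\ell^2+\beta\eta^2),\qquad
-\ln\Delta=\frac{\lambda(\ell+\beta\eta)^2}{2(1+\beta)},\qquad
G=\frac{\lambda\beta(\ell-\eta)^2}{2(1+\beta)},
$$

in agreement with Eq. (6). The POWHEG emission is kept in a fraction $\lambda\int N\,d\ell\,d\eta=\arctan(\sqrt\beta)/\sqrt\beta$ of events, which is 87% for $\beta=1/2$.

### 2.3 Fixed-order accuracy

Let $s(x)\in(0,1]$ be the smallest two-parton invariant of $x$, scaled by the hard scale. It vanishes in the soft and collinear limits.

We call a rate *power-suppressed* if the integral of its modulus over $s\le s_0$ is $O(\alpha_Ss_0^{\,q})$ for some $q>0$. The bound must hold for all $s_0\le1$, uniformly in $b$ and in the cutoffs. We use the same term for cross-sections divided by the Born one. Multiplying by a power of $\ln s$ preserves the property, as one sees by summing over the shells $2^{-n-1}<s\le2^{-n}$.

The first condition says that $h$ and $t$ are both resolution variables.

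**(C1)** For some $k$, both $h$ and $t$ are at least a constant times $s^k$. For every $p>0$, the rates $(h^p+t^p)\,d\rho_b$ and $(h^p+t^p)\,dP_b$ are power-suppressed. The rates per unit $\ln s$, $\ln h$ or $\ln t$ are bounded by $\alpha_S$ times a polynomial in that logarithm. Above the cutoffs, $A_H-1$, $A_S-1$, $1-a$ and $1-c$ are bounded by $\alpha_S$ times a polynomial in $\ln s$.

This admits ordering in transverse momentum, in virtuality, or in $k_Te^{-\beta|\eta|}$. It excludes angular ordering.

Let $O$ be an infrared-safe observable, meaning that $|O(x)-O(b)|$ times either rate is power-suppressed. Let $\mu_b$ be the distribution of the first emission for the input Born state $b$. Since no event is lost, the prediction after step 4 is

$$
\int db\,\bar B\,\Big\{O(b)+\int d\mu_b(x)\,[O(x)-O(b)]\Big\}. \tag{9}
$$

If $d\mu_b$ is replaced by $d\rho_b$, this is the NLO result up to $O(\alpha_S^2)$, by the definition of $\bar B$ [2].

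The kept emissions contribute $aN\,d\rho_b$ to $d\mu_b$, and Eq. (6) gives

$$
0\le1-aN\le(1-a)+\rho_b(h>h_x)+P_b(t>t_x).
$$

A replacing emission must either escape the veto by chance or have $h_x<h_y$. These emissions therefore contribute at most

$$
\big[(1-c)+\rho_b(h>h_x)\big]\,dP_b .
$$

By (C1), both correction factors are bounded by $\alpha_S$ times a polynomial in $\ln s$. In Eq. (9) they multiply power-suppressed rates, so their effect is $O(\alpha_S^2)$.

Step 5 is an ordinary shower started at $t_x$. We use the standard property that such a shower shifts an infrared-safe observable by $O(\alpha_St_x^{\,p})$ on average, for some $p>0$. Since $d\mu_b\le d\rho_b+dP_b$, condition (C1) makes the total shift $O(\alpha_S^2)$.

**Result 4.** *Under (C1), reordering is NLO accurate.*

This does not require the shower to have the correct soft limit.

### 2.4 Logarithmic accuracy

Two further conditions express that the shower's first emission has the exact soft and collinear limits, including their azimuthal dependence. This is also what MC@NLO requires of a shower [8].

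**(C2)** Both $aR-cS$ and $S\,[K_HN_H(h,t)-KN(h,t)]$ are power-suppressed.

**(C3)** For each $b$, apart from power-suppressed pieces, $a\,d\rho_b$ is carried into $c\,dP_b$ by a pairing of points. The pairing changes $\ln s$ by a bounded amount, and changes $\ln h$ and $\ln t$ by $O(s^q)$.

Neither condition compares $h$ with $t$.

The origin of (C2) is the identity $aR-cS=\min(A_H,A_S)(R^0-S^0)$, in which the singular terms cancel. In addition, $b_H$ and $b_S$ approach each other as a power of $s$, while $K$ and $\ln N$ vary smoothly with $b$, with derivatives that grow only logarithmically.

For (C3), one pairs points having the same labels and the same POWHEG radiation variables. Such points differ only by the small displacement of the Born state.

When the two maps coincide, both conditions reduce to power suppression of $R^0-S^0$. This is the case for $pp\to Z$ with the PanGlobal and PanLocal showers [9].

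**Result 5.** *Under (C1)–(C3),*

$$
\sigma(x)=C_b\,K\Delta(t)\,S(x)+\mathcal H(x),\qquad b=b_S(x), \tag{10}
$$

*where $\mathcal H$ is power-suppressed and $C_b=1-D(0,0)+O(\alpha_S^2)$. The complete matched sample is therefore the unmatched shower with Born weight $\bar B\,C_b$, plus the shower of the hard events $\mathcal H$.*

The proof has two steps.

*Step 1: convergence of $D$.* We claim that for some $p>0$ and some $\kappa=O(\alpha_S)$,

$$
|D(u,v)-D(u,0)|\le\kappa v^p,\qquad |D(u,0)-D(0,0)|\le\kappa u^p . \tag{11}
$$

The first difference is an integral of $a\,d\rho_b-c\,dP_b$ over the region $h>u$, $t\le v$. In this region $s=O(v^{1/k})$ by (C1). The unpaired pieces thus contribute $O(\alpha_Sv^{q/k})$.

Paired points cancel unless they lie on opposite sides of $t=v$ or of $h=u$. Pairs of the first kind occupy a strip of width $O(v^{q/k})$ in $\ln t$. Pairs of the second kind occupy a strip of width $O(\min(u,v)^{q/k})$ in $\ln h$. The rate per unit width is $\alpha_S$ times a polynomial in $\ln v$ or $\ln u$ respectively. Both strips therefore contribute $O(\alpha_Sv^p)$ for any $p<q/k$, uniformly in $u$.

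The second inequality follows by the same argument for the region $h\le u$. Since $D(u,1)=0$, Eq. (11) also gives $|D|\le2\kappa$.

*Step 2: the remainder.* Equation (6) can be written as $N(h,t)=\Delta(t)\langle\Theta(U_t<h)\rangle e^{-D(h,t)}$. Adding and subtracting $KN\,cS$ in Eq. (8) gives the identity

$$
\begin{aligned}
\mathcal H={}&\big[K_HN_H\,aR-KN\,cS\big]
+K\Delta S\,\big\langle e^{-D(U_t,t)}-e^{-D(U_0,0)}\big\rangle\\
&+K\Delta\,cS\,\big\langle\Theta(U_t<h)\big(e^{-D(h,t)}-e^{-D(U_t,t)}\big)\big\rangle .
\end{aligned} \tag{12}
$$

To bound the first average, construct $U_t$ and $U_0$ from the same Poisson set. Then $U_0\le U_t$. They differ only if $U_t$ is the hardness of a point $y$ with $t_y\le t$. Bounding that point by the sum over all such points gives

$$
\big\langle U_t^{\,p}\,\Theta(U_t\neq U_0)\big\rangle\le M(t)\equiv\int_{t_y\le t}h_y^{\,p}\,d\rho_b(y)=O(\alpha_St^{\,p'})
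$$

for some $p'>0$, by (C1). Equation (11) then yields

$$
\big\langle|D(U_t,t)-D(U_0,0)|\big\rangle\le\kappa t^p+2\kappa M(t).
$$

In the second average $U_t<h$, so Eq. (11) gives $|D(h,t)-D(U_t,t)|\le2\kappa(t^p+h^p)$.

Finally use $|e^{-D}-e^{-D'}|\le e^{2\kappa}|D-D'|$ and $N,\Delta,c\le1$. This gives

$$
|\mathcal H|\le K_H|aR-cS|+S\,|K_HN_H-KN|+\kappa e^{2\kappa}KS\,\big[3t^p+2h^p+2M(t)\big]. \tag{13}
$$

The first two terms are power-suppressed by (C2), and the last by (C1).

For the constant, $\langle|D(U_0,0)-D(0,0)|\rangle\le\kappa M(1)=O(\alpha_S^2)$, which gives the stated expansion of $C_b$. By Result 3, events with no emission carry the same factor $C_b$. Step 5 of the procedure acts linearly on $\sigma$ and is the same as in the unmatched shower, so the decomposition (10) extends to fully showered events. This completes the proof.

To see what Eq. (10) means for resummation, consider a cut $V<v$ on a global event shape or jet rate. More precisely, suppose that for some $\gamma>0$ a state with $s>v^\gamma$ passes the cut, after showering, with probability $O(v^\gamma)$. Splitting $\mathcal H$ at $s=v^\gamma$ gives

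$$
\Sigma_{\rm matched}(v)=\int db\;\bar B\,C_b\;\Sigma_{\rm shower}(v\,|\,b)+O(\alpha_Sv^{\,\epsilon}),\qquad\epsilon>0. \tag{14}
$$

Every logarithm of $v$ comes from the shower. The choice of $h$ enters only through a $v$-independent normalisation and a power correction.

The normalisation is also fixed at first order. Take two choices of POWHEG variables. By Result 4 their predictions agree at order $\alpha_S$, for every $v$ and every infrared-safe selection of Born kinematics. Letting $v\to0$ in Eq. (14) shows that their values of $\bar BC_b$ agree up to $O(\alpha_S^2)$.

One such choice is $h=t$, $b_H=b_S$ and $A_H=A_S$. For this choice no emission is ever replaced, and the procedure is the fully aligned multiplicative matching of Refs. [8,9]. Reordering of unaligned events therefore reproduces that matching up to a constant of relative order $\alpha_S^2$ and power corrections. This difference lies beyond both NNDL and NNLL accuracy.

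For non-global observables such as gap fractions, the hard events $\mathcal H$ also contribute, as they must in any NLO matching. The spurious super-leading logarithms described in Refs. [8,10] arise from a mismatch that survives at leading power in the infrared. Equation (13) excludes such a mismatch.

## 3 Coupling and colour dependence of matched observables

### 3.1 The strong coupling

Ref. [5] asked whether the shower should use the same $\alpha_S$ as POWHEG. It found that hard jet observables hardly respond to the initial-state shower coupling. In a veto scheme the hardest emission always carries POWHEG's coupling, however soft it is, so shower variations cannot act on it.

With the probabilities (4), the effective emission density is

$$
aR+(1-c)S=A_SS^0+\min(A_H,A_S)\,(R^0-S^0). \tag{15}
$$

Its singular part carries only the shower's coupling, PDF scales and cutoff. By Eq. (14), a variation of the shower coupling changes the resummation exactly as it would without matching.

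The two couplings thus need not agree, provided their difference counts as a higher-order term in the sense of (C1). In particular, the effective coupling of an NNLL shower [17] is inherited even though the POWHEG Sudakov factor does not contain it.

### 3.2 Colour flows in dijet events

Dijets need one more step. A leading-colour shower starts from a definite Born colour flow $j$, chosen with probability $w_j$, and radiates with that flow's soft pattern $W_j$. POWHEG-BOX exponentiates the colour-summed rate and assigns a flow using the Born weights alone [3]. At fixed $j$, condition (C2) then fails at wide angle.

One remedy is to choose the flow before generating the radiation [2], and Ref. [11] builds colour-aware sectors. Both change the NLO generator. The following assignment works on existing events.

For an emission $y$ in the direction $\mathbf n$, let

$$
r_j(y)=\frac{W_j(\mathbf n)}{\sum_iw_iW_i(\mathbf n)} .
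$$

All the patterns are positive and have the same collinear poles. Hence $r_j$ is bounded above and away from zero, and tends to one in the collinear limits.

Define functions $q_j(u)$ by evolving downwards from $q_j(1)=w_j$:

$$
q_j(u)=w_j\exp\Big[-\int_{h>u}d\rho_b\,\Big(\frac{r_j}{m}-1\Big)\Big],\qquad
m(y)=\sum_iq_i(h_y)\,r_i(y). \tag{16}
$$

This is a finite system of ordinary differential equations. The sum $Z=\sum_jq_j$ changes at a rate proportional to $1-Z$, so it stays equal to one. Then $m$ is an average of the $r_i$, so it stays bounded away from zero and the solution exists down to $u=0$.

Now ignore the flow stored in the event. Assign flow $j$ with probability $q_j(h_y)r_j(y)/m(y)$, or with probability $q_j(0)$ if there is no emission. By Eq. (16), the joint distribution of $j$ and $y$ is

$$
d\rho_b\,e^{-\rho_b(h>h_y)}\,\frac{q_j(h_y)\,r_j}{m}
=w_j\,d\rho_{b,j}\,e^{-\rho_{b,j}(h>h_y)},\qquad
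d\rho_{b,j}=\frac{r_j}{m}\,d\rho_b . \tag{17}
$$

The right-hand side is exactly a POWHEG sample with Born state $(b,j)$, weight $w_j\bar B$ and emission rate $d\rho_{b,j}$. Section 2 therefore applies to it.

We absorb $r_j$ into $R^0$ and $1/m$ into $A_H$, and draw labels within the same flow. Away from the singular limits, where this may be impossible, any choice of label will do.

Equation (16) gives $|\ln(q_j/w_j)|\le\text{const}\times\rho_b(h>u)$. Since $\sum_jw_jr_j=1$ and $m$ is bounded, $m-1$ is bounded by $\alpha_S$ times a polynomial in $\ln s$. Condition (C1) is thus preserved, and so is NLO accuracy at full colour.

In the large-$N_c$ limit $W=\sum_iw_iW_i$, so the new soft pattern is $r_jW=W_j$. The collinear limits are unchanged. The singular limits now agree flow by flow, and Result 5 applies to dijets at leading colour. No event weight has been altered. The cost is the tree-level integration in Eq. (16) for each event.

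## 4 Summary

We have given an analytic account of the veto options compared with data in Ref. [5]. The settings `pTemt`$=1$ and $2$ break NLO accuracy, at orders $\alpha_S^{3/2}$ and $\alpha_S$. The four viable settings each omit part of the phase space for two soft gluons.

Reordering removes these choices. It has no veto threshold to recompute and no alternative distances to select, and it keeps the event weights and NLO accuracy. For a shower with the correct single-emission limits, it preserves the resummation to all logarithmic orders, as expressed by Eqs. (10) and (14). Earlier treatments of POWHEG-type matching secured NLL and NNDL accuracy by aligning the NLO generator with the shower. Here one POWHEG sample can serve showers with different ordering variables, recoil schemes and couplings, including, at leading colour, for processes with four coloured legs.

The result has limits. Conditions (C1)–(C3) are requirements on the two programs, and we have not checked them code by code. The default PYTHIA shower has only an approximate wide-angle soft pattern, so for it we claim Results 3 and 4 but not Result 5. Angular-ordered showers and Born states with widely separated scales are not covered. Ordinary $O(\alpha_S^2)$ uncertainties remain in the hard region. Their size, and the quality of the description of LHC data, can only be determined by an implementation.
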